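\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\es}{\textsc{es}}
\newcommand{\fut}[1]{{\uparrow}{#1}}
\newcommand{\row}{\mathit{row}}
\newcommand{\rl}[1]{\mathsf{#1}}

\title{Finite Descriptions of Event Structures with Fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph grammars whose rules can merge parts of the state generate exactly the
connected event structures, or equivalently the weak prime domains. This
representation theorem of Baldan, Corradini and Gadducci uses one rule for
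each event, so it gives an infinite grammar for every infinite behaviour. We
prove a finite form of it. An event structure is obtained from a finite
grammar by hiding some rules if and only if it is connected and effective.
One fixed set of rules, of which only one performs a fusion, generates all of
them. Effectiveness must allow the identity of events to be merely
semi-decidable: we exhibit a finite-state grammar, able to merge a single
pair of nodes, whose event structure has no computable copy. Finally we
examine regularity, the classical candidate for a behavioural notion of
finiteness, and prove a dichotomy for all regular weak prime domains. Either
the domain is narrow, and then all its regular bounded extensions are
generated by finite trace automata, or it has continuum many regular bounded
extensions, which no finite formalism can cover. For prime domains, narrow
means quasi-isometric to a tree.
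\end{abstract}

\begin{IEEEkeywords}
Event structures, fusions, graph rewriting, computability, regularity.
\end{IEEEkeywords}

\section{Introduction}

A concurrent system can be given by local rules, or by the sets of events that
may occur in its runs. Much of the theory of true concurrency deals with the
passage between the two. Safe Petri nets and linear graph grammars unfold to
prime event structures, where each event has one set of
causes~\cite{NPW,Win}. Rules that merge parts of the state behave differently.
In the basic example, two independent steps $a$ and $b$ merge the same pair of
nodes, and a third step $c$ needs these nodes to be merged. Then $c$ is
enabled by $a$ or by $b$, and in the configuration $\{a,b,c\}$ neither of them
is its cause.

Baldan, Corradini and Gadducci~\cite{BCG} identified the semantics of such
\emph{fusions}. The computations of a left-linear grammar form a weak prime
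domain, these domains are equivalent to connected event structures, and every
connected event structure comes from a grammar. That grammar, however, has a
rule for each event, and the rule lists all the events that its event excludes
or helps to enable. It is as large as the behaviour that it describes. This
leaves open which event structures can be specified by \emph{finite} grammars.

For nets the corresponding problem has a long history. An event structure is
\emph{regular} when it has bounded branching and finitely many futures up to
isomorphism. Thiagarajan conjectured that the regular prime event structures
are the unfoldings of finite safe nets~\cite{Thi}. Badouel, Darondeau and
Raoult made a similar conjecture for unstable event structures and finite
trace automata, and proved it for context-free domains~\cite{BDR}. Chalopin
and Chepoi refuted both conjectures~\cite{CC}. Their counterexample is built
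from a finite square complex, so it does not exclude that some richer finite
formalism captures regularity.

Our main result characterises the behaviours of finite grammars, when some
rules may be declared internal and hidden. The event structures obtained are
exactly those that are connected and \emph{effective}, that is, presented by
computably enumerable data (Theorem~\ref{th:main}). No restriction is placed
on branching or concurrency, and conflict need be neither binary nor
decidable. A single set of rules works for all of them.

That graph rewriting can simulate Turing machines is only a small part of
this. An interpreter that runs an event structure creates a new copy of an
event for each of its histories, and so generates a tree of executions. We
need all those copies to be \emph{one} event, although their histories are in
conflict. Fusions make this possible. In the example, we can pass from
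$\{a\}$ to $\{b\}$ by doing $b$ and undoing $a$, and $c$ stays enabled
throughout. We arrange hidden steps so that any two justifications of an event
are linked by a chain of such replacements.

Chains of replacements can also follow a computation. We use this to show that
event identity is undecidable for a grammar with finitely many reachable
graphs and a single pair of nodes to merge (Theorem~\ref{th:undec}). Thus the
semantics of~\cite{BCG} is not computable even for finite-state systems,
whereas unfoldings of finite safe nets have a decidable first-order
theory~\cite{Mad}.

We then compare effectiveness with regularity. Call a domain \emph{narrow} if
every connected set of configurations lying on two consecutive levels is
within a bounded height of its meet. We show that this is the exact limit of
the conjectures above, if they are to survive the addition of boundedly many
events to each configuration. Every regular domain that is not narrow has
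continuum many regular extensions of this kind (Theorem~\ref{th:dich}). Hence
no finite formalism captures regularity, with or without hiding.

Section~\ref{se:back} fixes the notions that we need.
Section~\ref{se:fin} characterises the event structures of finite grammars.
Section~\ref{se:state} deals with finite-state grammars, and
Section~\ref{se:reg} with regular domains. Section~\ref{se:conc} discusses
related work and the limits of the results.

\section{Background: Event Structures and Grammars}
\label{se:back}

\subsection{Event Structures and Domains}

We present an event structure by its finite configurations. For $e\notin x$ we
write $x+e$ for $x\cup\{e\}$.

\begin{definition}[event structure]
An \emph{event structure} (\es) is a set $E$ of events with a family $\K$ of
finite subsets of $E$, the \emph{configurations}, such that
\begin{enumerate}
\item $\emptyset\in\K$, and every event lies in some configuration;
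\item every non-empty configuration is $x+e$ for some $x\in\K$;
\item if $x,y,z\in\K$ and $x,y\subseteq z$, then $x\cup y\in\K$.
\end{enumerate}
It has \emph{binary conflict} if $x\cup y\in\K$ whenever $x,y\in\K$ and any
two events of $x\cup y$ occur together in some configuration.
\end{definition}

These are the families of finite configurations of Winskel's event
structures~\cite{Win}. When we specify an \es\ by enabling and conflict, we
mean its family of finite, conflict-free and secured sets, and we discard the
events that never occur. We often denote an \es\ just by $\K$.

A \emph{securing sequence} of $x$ is a listing of $x$ all of whose prefixes
are configurations. The \emph{covering graph} of $\K$ has an edge between $x$
and $x+e$ whenever both are configurations. In this case $x$ \emph{enables}
$e$. The \emph{carrier} of $e$ is the subgraph induced by the configurations
that enable $e$.

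By (2) and (3), configurations $x\subseteq y$ are joined by a chain that grows
by one event at a time. If $x$ and $y$ enable $e$, then so does every member
of the chain. Thus \emph{comparable members of a carrier lie in the same
connected component}, a fact that we use throughout.

\begin{definition}[connected and prime event structures]
An \es\ is \emph{connected} if all its carriers are connected. It is
\emph{prime} if it has binary conflict and each carrier has a least element.
The \emph{splitting} of an \es\ is obtained by replacing each event with one
copy for each connected component of its carrier.
\end{definition}

By the fact above, this is the notion of connectedness of~\cite{BCG}, which is
stated there for minimal enablings. We recall the duality proved there.

\begin{theorem}[duality~\cite{BCG}]
The ideal completions of the partial orders $(\K,\subseteq)$, for \es\ with
binary conflict, are exactly the weak prime domains. For arbitrary \es\ they
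are exactly the weak prime b-domains. The splitting of an \es\ is, up to
isomorphism, the unique connected \es\ with the same domain.
\end{theorem}

Accordingly we call $(\K,\subseteq)$ the \emph{domain} of the \es.

\subsection{Graph Grammars}

We use double-pushout rewriting of typed graphs, as in~\cite[Sec.~V]{BCG}.
Nodes and edges are called \emph{items}. A \emph{rule} is a span
$L\leftarrow I\to R$ whose left leg is injective and not surjective. It is
\emph{linear} if the right leg is injective too. A \emph{step}
$G\leftarrow D\to H$ at a match $m\colon L\to G$ deletes the image of
$L\setminus I$, which gives the context $D$, and then glues $R$ to $D$ along
$I$. Matches need not be injective.

A \emph{grammar} consists of a type graph, a start graph and a set of rules.
It is \emph{finite} if all these data are finite. It is \emph{finite-state}
if, in addition, finitely many graphs are reachable up to isomorphism.
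Derivations always begin at the start graph.

Two consecutive steps are \emph{sequentially independent} if the comatch of
the first factors through the context of the second, and the match of the
second factors in exactly one way through the context of the first. They can
then be \emph{interchanged}. The interchange is \emph{proper} if the resulting
steps are again sequentially independent.

\begin{definition}[event structure of a grammar]
\label{de:gram}
An \emph{occurrence} is a derivation with one of its steps marked. Identify an
occurrence with the corresponding occurrence in
\begin{enumerate}
\item any extension of the derivation;
\item any derivation isomorphic to it by an isomorphism that fixes the start
graph;
\item the result of any proper interchange.
\end{enumerate}
The \emph{events} of the grammar are the resulting equivalence classes. Its
\emph{configurations} are the sets of events of its derivations.
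\end{definition}

This spells out the connected \es\ that~\cite[Sec.~V]{BCG} associates with the
domain of traces of the grammar. For the grammars that we build, it is
computed as follows.

Say that an \es\ $\K$ \emph{describes} a grammar if two conditions hold.
First, the derivations, up to isomorphism, correspond bijectively and step by
step to the securing sequences of $\K$. Second, two consecutive steps can be
properly interchanged exactly when swapping the two events gives a securing
sequence, which then corresponds to the interchanged derivation.

\begin{lemma}[described grammars]
\label{le:descr}
If $\K$ describes a grammar, then the \es\ of the grammar is the splitting of
$\K$.
\end{lemma}

\begin{proof}
An occurrence determines a pair $(x,e)$, where $e$ is its event in $\K$ and
$x$ is the set of events before it. Each identification in
Definition~\ref{de:gram} keeps $e$, and moves $x$ along at most one edge of the
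carrier of $e$.

Conversely, two securing sequences of $x$ are related by swaps through
securing sequences: move the first event of the second sequence to the front
of the first, and iterate. So occurrences with the same pair are identified.
If $x$ and $x+f$ both enable $e$, then a swap of $f$ and $e$ identifies
$(x+f,e)$ with $(x,e)$.
\end{proof}

\section{Event Structures of Finite Grammars}
\label{se:fin}

In this section we prove the finite form of the representation theorem. We
first state it, and then treat the two directions in turn.

\subsection{Hiding and Effectiveness}

\begin{definition}[visible part]
Let some rules of a grammar be declared \emph{visible}, and let $V$ be the set
of events that apply them. The \emph{visible part} of the grammar is the set
$V$ with the family of all $x\cap V$, for $x$ a configuration of the grammar.
\end{definition}

A visible part is not always an \es, since unstable event structures are not
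closed under hiding~\cite{dVW}. We ask which \es\ are visible parts, up to a
bijection of events that preserves the family of configurations. We write
c.e.\ for computably enumerable.

\begin{definition}[effective event structure]
\label{de:eff}
An \es\ $(E,\K)$ is \emph{effective} if there are a c.e.\ set $C$ of
\emph{codes} and a surjection $\nu\colon C\to E$ such that
\begin{enumerate}
\item the relation $\nu(c)=\nu(c')$ is c.e.;
\item the set of finite $S\subseteq C$ with $\nu(S)\in\K$ is c.e.;
\item there is a computable function assigning to each code a \emph{name} in
$\N$, which depends only on the event denoted and is different for distinct
events of any one configuration.
\end{enumerate}
\end{definition}

Every \es\ with $E\subseteq\N$ and $\K$ c.e.\ is effective, each event being
its own code and name. Section~\ref{se:state} shows that the extra freedom in
the definition is needed.

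\begin{theorem}[finite representation]
\label{th:main}
There is a finite set of rules $\mathcal U$, with one visible rule and one
non-linear rule, such that the following are equivalent for every \es\ $\K$.
\begin{enumerate}
\item $\K$ is connected and effective.
\item $\K$ is the visible part of a finite grammar.
\item $\K$ is the visible part of a finite grammar with rules $\mathcal U$.
\end{enumerate}
\end{theorem}

The non-linear rule cannot be dispensed with. Linear grammars have prime
\es~\cite{BCG}, and hiding preserves primality.

\subsection{From Finite Grammars to Effective Event Structures}

We need to name the steps of an arbitrary grammar, which may merge both nodes
and edges. A step will be named after the items that it deletes.

\begin{lemma}[names of steps]
\label{le:names}
In a finite grammar one can compute a name for each occurrence, so that
occurrences of the same event have the same name and the steps of a derivation
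have distinct names.
\end{lemma}

\begin{proof}
Along a derivation we give each item $y$ a finite non-empty set $o(y)$ of
\emph{origins}. In the start graph, $o(y)=\{y\}$. The name $k$ of a step at
match $m$ consists of its rule and of the sets $o(m(l))$ for
$l\in L\setminus I$. After the step, the item created from an item $r$ of $R$
outside the image of $I$ has the single origin $(k,r)$. Every other item has
the union of the origins of its preimages in the context.

By induction on the derivation, distinct items have disjoint sets of origins,
the origins of a deleted item never reappear, and the names are distinct. For
the last point, a step deletes some item that is present, while earlier names
list only origins of items deleted earlier. It follows in turn that the new
origins $(k,r)$ are fresh.

Extensions and isomorphisms preserve names. Consider two sequentially
independent steps from $G$ to $M$. The second deletes nothing in the comatch
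of the first, hence nothing that the first has created or merged. The match of
the second lifts to the context of the first, so it avoids the items that the
first deletes. Therefore, in either order, the two steps delete the same two
disjoint sets of items of $G$, each untouched by the other step. In either
order $M$ is obtained by gluing the two right-hand sides to the rest of $G$
along the same maps. So both steps keep their names and the items of $M$ keep
their origins. Later names are then unchanged too.
\end{proof}

\begin{proposition}[visible parts are connected and effective]
\label{pr:nec}
If an \es\ $\K$ is the visible part of a finite grammar, then it is connected
and effective.
\end{proposition}

\begin{proof}
Take as codes the occurrences of visible rules. The identifications of
Definition~\ref{de:gram} are decidable, so the equivalence that they generate
is c.e. A finite set of codes denotes a configuration iff its events are the
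visible events of some derivation, which is again a c.e.\ condition.
Lemma~\ref{le:names} provides the names.

For a visible event $e$, let $P$ be the family of the sets of visible events
that precede an occurrence of $e$. The events of a derivation are distinct by
Lemma~\ref{le:names}, so $P$ is contained in the carrier of $e$ in $\K$. Each
identification changes the preceding set by at most one event, so $P$ is
connected. If $x$ enables $e$, then $x+e$ is the set of visible events of a
derivation. Hence $x$ contains a member of $P$, and the whole carrier is
connected.
\end{proof}

\subsection{A Universal Set of Rules}

The rules of $\mathcal U$ build and run a possibly infinite asynchronous
circuit. Graphs have two types of nodes, \emph{cells} and \emph{ports}, and no
node is ever deleted.

A \emph{wire} is a cell, which is \emph{on} when it carries a loop of a
dedicated type. A \emph{flag} is a cell with two edges, of different types, to
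two ports. It is \emph{set} when the ports have been merged. A
\emph{component} is a cell with edges of distinct types to the wires and the
flag that it uses. It also carries a loop, its \emph{token}, whose type gives
its kind.

There are four kinds of components and five rules for them. Each rule deletes
the token and preserves everything else that it matches.
\begin{itemize}
\item A \emph{gate} requires its two input wires to be on, and switches its
output on.
\item A \emph{choice} has two rules. Rule $\rl{accept}$ requires the input to
be on, and switches the first output on. Rule $\rl{veto}$ requires nothing,
and switches the second output on.
\item A \emph{setter} requires its input to be on, and merges the two ports of
its flag. If the flag is already set, the match is non-injective.
\item An \emph{action} requires its flag to be set, that is, its left-hand side
has a single port. It switches its output on.
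\end{itemize}
The rule for actions is the visible one, and the rule for setters is the
non-linear one.

A \emph{circuit} is a countable set of components in which each wire is used
at most once as an output. One further wire is on from the beginning. The
circuit is \emph{computable} if an algorithm lists its components, wires and
flags being given by numbers.

A circuit determines an \es, with one event for each gate, setter and action
and two conflicting events for each choice. There are no other conflicts. An
action is enabled by any one setter of its flag. Every other event is enabled
by the events that switch its required inputs on.

\begin{lemma}[running a circuit]
\label{le:univ}
The five rules extend, by linear rules, to a finite set $\mathcal U$ with the
following property. For every computable circuit there is a finite start graph
whose visible part is the splitting of the \es\ of the circuit, restricted to
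the actions.
\end{lemma}

\begin{proof}
The additional rules form the \emph{builder}, a deterministic pointer machine
in the sense of~\cite{Sch}. It has a control cell carrying a state loop and a
fixed number of edges, its registers, to the cells of a doubly linked tape.
Each rule replaces the state loop. It may also rewrite a tape symbol, move a
register, append a tape cell, turn a tape cell into a flag, or create a
component whose edges point to the cells held in the registers. Tape cells
serve as wires and flags. The builder runs a universal Turing machine, so its
rules are fixed and the algorithm listing the circuit is part of the start
graph.

At any time the builder has at most one step. It matches only cells and edges
of its own types, which the five rules do not match. Thus its steps form a
chain $b_1,b_2,\ldots$ that no other step can affect. A rule has at most one
match at a given component. Hence derivations correspond to the securing
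sequences of the following \es\ $\K'$: add the chain to the \es\ of the
circuit, and let each event also require the step that builds its component.

Edges and cells are never merged, and each port in a left-hand side is the
target of an edge. So a match factors in at most one way through the preceding
context. A step deletes an item in the comatch of the preceding step only if
both belong to the builder, or if the item is a token that has just been
created. Consequently two consecutive steps are sequentially independent iff
the second could have been taken before the first. The interchange is then
proper. So $\K'$ describes the grammar, and Lemma~\ref{le:descr} applies.

Finally, forget the builder steps. This maps the carrier of an action in $\K'$
onto its carrier in the \es\ of the circuit. The fibres are final segments of
the chain, hence connected, and each edge lifts once the builder has run long
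enough. So the two carriers have the same connected components.
\end{proof}

\subsection{From Effective Event Structures to Finite Grammars}

Fix a connected and effective \es\ $(E,\K)$. In its circuit, a hidden choice
will authorise the events of one configuration. Such choices must exclude each
other enough to keep the visible events consistent. They must also overlap
enough for one to be replaced by another.

\smallskip
\noindent\textbf{Construction (certificates).}
We list \emph{certificates} $(w_n,T_n)$ for $n\in\N$. Here $w_n$ is a sequence
of codes that denotes a securing sequence of a configuration $Y_n$. The set
$T_n\subseteq\{0,\ldots,n-1\}$ satisfies $Y_s\subseteq Y_n$ for all $s\in T_n$;
we say that $n$ \emph{tolerates} these $s$.

A sequence of codes denotes a securing sequence iff its names are distinct and
its prefixes denote configurations. This condition and the inclusions
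$Y_s\subseteq Y_n$ are c.e. By dovetailing we obtain a computable list with
the following property.
\begin{itemize}
\item[$(*)$] If $y\in\K$, and $T$ is a finite set of indices with
$Y_s\subseteq y$ for all $s\in T$, then $Y_n=y$ and $T_n=T$ for arbitrarily
large $n$.
\end{itemize}

\noindent\textbf{Construction (the circuit of $\K$).}
Below, each finite conjunction of wires is computed by its own gates. The
empty conjunction is the wire that is on from the beginning.
\begin{itemize}
\item For each $k\in\N$ there are a flag $F_k$ and an action $v_k$ that tests
it.
\item For each $n$ there is a choice. Its input is the conjunction of the veto
outputs of all the choices $s<n$ with $s\notin T_n$.
\item Let $k_1,\ldots,k_r$ be the names in $w_n$. For each $j\le r$ there is a
setter $(n,j)$ of $F_{k_j}$. Its input is the conjunction of the accept output
of choice $n$ and the outputs of $v_{k_1},\ldots,v_{k_{j-1}}$.
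\end{itemize}
This circuit is computable. We write $X,X',Z$ for configurations of its \es.

If $X$ accepts both $s$ and $n$, with $s<n$, then it does not veto $s$. So
$s\in T_n$ and $Y_s\subseteq Y_n$. Let $Y(X)=Y_n$ for the largest accepted
$n$, and $Y(X)=\emptyset$ if there is none. Then $Y(X)$ contains $Y_s$ for
every accepted $s$, and it grows with $X$.

If $X$ contains or enables $v_k$, then some setter of $F_k$ has fired, so
$Y(X)$ has an event named $k$. This event is unique, and we denote it by
$e_X(k)$. It does not change when $X$ grows. Put
\[
\rho(X)=\{e_X(k)\mid v_k\in X\}.
\]

Let $Z(n,j)$ be the configuration that vetoes all $s<n$ outside $T_n$, accepts
$n$, and fires the setters $(n,1),\ldots,(n,j)$, the actions
$v_{k_1},\ldots,v_{k_{j-1}}$ and the gates that these need. It enables
$v_{k_j}$, and $Y(Z(n,j))=Y_n$.

\begin{lemma}[visible configurations]
\label{le:conf}
The sets $\rho(X)$ are exactly the configurations of $\K$.
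\end{lemma}

\begin{proof}
Let $v_k\in X$. Then $X$ contains a setter $(s,j)$ of $F_k$, hence also the
actions for the first $j-1$ names of $w_s$. Since $Y_s\subseteq Y(X)$, the
first $j$ events of $w_s$ lie in $\rho(X)$, and the last of them is $e_X(k)$.
Thus $\rho(X)$ is a union of configurations contained in $Y(X)$, so it belongs
to $\K$.

Conversely, let $y\in\K$ have $r>0$ events, and take $n$ with $Y_n=y$. Then
$\rho(Z(n,r)+v_{k_r})=y$.
\end{proof}

The next lemma shows that hidden choices do not duplicate events.

\begin{lemma}[visible events]
\label{le:events}
Two configurations $X,X'$ that enable $v_k$ lie in the same connected
component of its carrier iff $e_X(k)=e_{X'}(k)$.
\end{lemma}

\begin{proof}
Adjacent configurations are comparable, so $e_X(k)$ is constant on each
connected component.

For the converse, fix an event $e$ named $k$. For $y\in\K$ with $e\in y$, let
\[
A(y)=\{X\mid X\text{ enables }v_k\text{ and }Y(X)\subseteq y\}.
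\]
This set is non-empty, since it contains $Z(n,j)$ when $Y_n=y$ and $e$ is the
$j$-th event of $w_n$.

We claim that $A(y)$ lies in one connected component. Let $X,X'\in A(y)$, and
let $T$ be the set of indices accepted in $X$ or in $X'$. By $(*)$ there is
$n$ with $Y_n=y$ and $T_n=T$, larger than every index accepted or vetoed in
$X$ or $X'$. Let $Z=Z(n,j)$, where $j$ is the position of $e$ in $w_n$.

The configuration $Z$ vetoes no index accepted in $X$, and $X$ does not veto
$n$. So $X\cup Z$ is conflict-free, and it is secured as a union of secured
sets. It contains a setter of $F_k$ and does not contain $v_k$, so it enables
$v_k$. Hence $X$ and $Z$ lie in the connected component of $X\cup Z$. The same
holds for $X'$ and $Z$, which proves the claim.

If $y\subseteq y'$ then $A(y)\subseteq A(y')$, so the two sets lie in the same
connected component. Now any two configurations of $\K$ containing $e$ are
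linked by a sequence of inclusions between configurations containing $e$.
Indeed, each of them includes $x+e$ for some $x$ in the carrier of $e$, and
this carrier is connected. So all the sets $A(y)$ lie in one connected
component. It contains every $X$ that enables $v_k$ with $e_X(k)=e$, because
$X\in A(Y(X))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{pr:nec}.
Assume (1), and apply Lemma~\ref{le:univ} to the circuit of $\K$. A visible
event is a connected component of the carrier of some $v_k$. Map it to
$e_X(k)$, for any $X$ in it. This map is well defined and injective by
Lemma~\ref{le:events}, and it is surjective because every event occurs in some
$Y_n$. It sends the visible events of a configuration $X$ to $\rho(X)$. We
conclude by Lemma~\ref{le:conf}.
\end{proof}

\begin{remark}
Hidden choices commit to a configuration in advance, but they introduce no
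deadlock. By the argument of Lemma~\ref{le:events}, every $X$ extends to a
configuration with visible part $y$, for each $y\in\K$ that contains $Y(X)$.
\end{remark}

\section{Finite-State Grammars}
\label{se:state}

Definition~\ref{de:eff} only asks the identity of events to be c.e. One might
expect it to be decidable, at least when the state space is finite. It is not,
even without hiding.

\begin{theorem}[one fusion is enough]
\label{th:undec}
There is a finite-state grammar, in which only one fixed pair of nodes can be
merged, such that it is undecidable whether two occurrences are the same
event. Its \es\ is not isomorphic to any \es\ with $E\subseteq\N$ and $\K$
c.e.
\end{theorem}

Fix a deterministic two-counter machine with a state $s_0$ and a halting state
$h$, such that it is undecidable for which $n$ the machine goes from
$(s_0,n,0)$ to $(h,0,0)$~\cite{Min}. Let $\Gamma$ be the undirected graph
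whose vertices are the triples $(s,i_1,i_2)$ and whose edges are the moves.
Since the machine is deterministic and $h$ has no move, a vertex is connected
to $(h,0,0)$ in $\Gamma$ iff it leads to it. So connectivity in $\Gamma$ is
undecidable. We make $\Gamma$ the carrier of one event.

\smallskip
\noindent\textbf{Construction (the event structure $\K_\Gamma$).}
There are two independent chains of \emph{increments} $u^t_1,u^t_2,\ldots$,
for $t=1,2$. A configuration made of increments is a \emph{position}
$(i_1,i_2)\in\N^2$. There are also \emph{marks} of two kinds: a \emph{probe}
for each vertex of $\Gamma$ and a \emph{link} for each move.

Each mark has a lower position $(i_1,i_2)$ and an upper position
$(i_1+\delta_1,i_2+\delta_2)$. For a probe, both are the counter values of its
vertex. For a link, they are the counter values of its two ends, which are
equal or differ by one in one coordinate.

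A mark is enabled by its lower position, and is in conflict with the
increments beyond its upper position. Distinct marks of the same kind are in
conflict. A link and a probe are in conflict unless the probe is an end of the
link. A last event $c$ is enabled by any one mark.

\begin{lemma}[a grammar for $\K_\Gamma$]
\label{le:net}
The \es\ $\K_\Gamma$ describes a finite-state grammar in which only one fixed
pair of nodes can be merged.
\end{lemma}

\begin{proof}
We first give a finite safe net for the increments and marks. Let $[i]$ record
whether $i$ is zero, odd, or even and positive.

For each kind $\kappa$ and each $\delta\in\{0,1\}$, the increment $u^t_i$
produces a token $(t,\kappa,\delta,i)$, which is consumed by
$u^t_{i+\delta+1}$. The tokens with $i=0$ are in the initial marking. This
token lies in the place $(t,\kappa,\delta,[i])$. Since $[i]\ne[i+1]$, no place
ever holds two tokens. The transition for $u^t_{i+1}$ depends only on $t$,
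$[i]$ and, if $i>0$, on $[i-1]$.

A mark of kind $\kappa$ consumes the tokens $(t,\kappa,\delta_t,i_t)$ for
$t=1,2$. This gives it the required causes and the required conflicts with
increments. Its transition, or \emph{type}, consists of $[i_1]$, $[i_2]$ and
the machine state (for a probe) or the branch of an instruction (for a link).
These data suffice for the zero tests.

Add an initial token for each kind, consumed by all marks of that kind. If a
link and a probe can now occur together, then the probe is at the lower or the
upper position of the link, and the types tell which. Hence the types
determine whether the probe is an end of the link. For each pair of a link
type and a probe type such that no probe of the latter type is an end of a
link of the former, add an initial token consumed by both. The firing
sequences are now the securing sequences of $\K_\Gamma$ that omit $c$.

Represent tokens as typed loops on one node, and transitions as rules that
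delete and create loops. Add one flag, as in Section~\ref{se:fin}, and let the
rules for marks also merge its ports. The rule for $c$ deletes a private
initial loop and requires the flag to be set.

Matches are unique, and so are their factorisations through contexts. Two
consecutive steps are sequentially independent unless the second deletes a
loop created by the first, or the second is $c$ and the first is the earliest
mark. These are exactly the cases in which the swapped sequence is not
securing. There are finitely many markings, so the grammar is finite-state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Take the grammar of Lemma~\ref{le:net}. The carrier of $c$ in $\K_\Gamma$
consists of the configurations that contain a mark and do not contain $c$.
There is one for each probe alone. There are one or two adjacent ones for each
link alone. There is one for each link together with one of its ends, and it
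is adjacent to that probe alone and to that link alone. There are no other
edges.

So the carrier is connected exactly as $\Gamma$ is. By Lemma~\ref{le:descr},
the occurrences of $c$ that follow the probes $(s_0,n,0)$ and $(h,0,0)$ are
the same event iff these vertices are connected in $\Gamma$. This is
undecidable.

Suppose that the \es\ of the grammar had a copy with $E\subseteq\N$ and $\K$
c.e. The number of configurations of size at most $r$ is finite, and can be
computed from $\K_\Gamma$. So we could list all of them in the copy, and count
the events that they contain. We could then enumerate the identifications
among the occurrences in derivations of length at most $r$, until the number
of classes drops to that count. This would decide the identity of events.
\end{proof}

\section{Regular Domains}
\label{se:reg}

We now ask when regularity guarantees a finite description. In this section
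all \es\ have binary conflict, so that their domains are the weak prime
domains.

\subsection{Regular and Narrow Domains}

The \emph{future} of $x\in\K$ is the partial order
$\fut{x}=\{y\in\K\mid x\subseteq y\}$. The \emph{meet} of a non-empty set of
configurations is the union of the configurations contained in all its
members.

\begin{definition}[regular domain]
A domain is \emph{regular} if its covering graph has bounded degree and its
futures fall into finitely many isomorphism classes.
\end{definition}

For prime \es\ this is the notion of~\cite{Thi}. Indeed, the maximal events of
a configuration are all enabled once they are removed, so a bound on the
number of enabled events bounds the degree.

A domain is \emph{recognisable} if it is the domain of computations of a
finite trace automaton~\cite{Sta,BDR}. Consider the covering graph, and remove
the configurations of size less than $n$. A connected component of what is
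left is an \emph{end}, and its members of size $n$ form its \emph{frontier}. A
covering graph of bounded degree is \emph{context-free} if its ends, for all
$n$, fall into finitely many classes under frontier-preserving
isomorphisms~\cite{MS}. We use the following results.

\begin{theorem}[recognisable domains]
\label{th:known}
A weak prime domain with a context-free covering graph is
recognisable~\cite{BDR}. A prime \es\ has a recognisable domain iff it is the
unfolding of a finite safe net~\cite{Thi,Mor}.
\end{theorem}

\begin{definition}[narrow domain]
A \emph{layer} is a non-empty connected set of configurations whose sizes lie
in $\{n,n+1\}$ for some $n$. Its \emph{depth} is the least size of its members
minus the size of its meet. A domain is \emph{narrow} if the depths of its
layers are bounded.
\end{definition}

\begin{definition}[bounded extension]
An \es\ $(E',\K')$ is a \emph{bounded extension} of $(E,\K)$ if
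$\K\subseteq\K'$ and there is a constant $q$ such that $x\cap E\in\K$ and
$|x\setminus E|\le q$ for all $x\in\K'$.
\end{definition}

The maps $x\mapsto x$ and $x\mapsto x\cap E$ show that a bounded extension
does not change the covering graph up to quasi-isometry.

\begin{theorem}[dichotomy]
\label{th:dich}
Let $\K$ be regular.
\begin{enumerate}
\item If $\K$ is narrow, then all its regular bounded extensions, including
$\K$ itself, are recognisable.
\item Otherwise $\K$ has continuum many regular bounded extensions with
pairwise non-isomorphic domains. They are prime if $\K$ is prime.
\end{enumerate}
\end{theorem}

There are countably many finite automata and finite grammars. So in the second
case all but countably many of the extensions are neither recognisable nor the
domain of the visible part of a finite grammar.

\subsection{From Narrow Domains to Finite Automata}

\begin{lemma}[ends and layers]
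\label{le:ends}
The frontier of an end is contained in a layer, and the end is the union of
the futures of the members of its frontier.
\end{lemma}

\begin{proof}
Let the frontier have size level $n$, and let $z$ belong to the end. All
subconfigurations of $z$ of size $n$ belong to the frontier, which gives the
second claim.

Any two of them, $u$ and $u'$, are joined by a path through sizes $n$ and
$n+1$. To see this, let $e_1,\ldots,e_n$ secure $u'$, and let
$\{e_1,\ldots,e_j\}$ be the longest prefix contained in $u$. If $j<n$, then
$u+e_{j+1}$ is a configuration. It has a subconfiguration $u''$ of size $n$
containing $e_1,\ldots,e_{j+1}$. Pass from $u$ to $u''$ and iterate.

Adjacent members of the end have a common subconfiguration of size $n$. Hence
the whole frontier is connected through sizes $n$ and $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}(1)]
Let $b$ bound the depths in $\K$. By Lemma~\ref{le:ends}, an end at level $n$
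lies in $\fut{m}$, where $m$ is the meet of its frontier and $|m|\ge n-b$. It
is determined by the partial order $\fut{m}$ together with the frontier, which
lies at height at most $b$ in it. By regularity there are finitely many such
pairs up to isomorphism. So the covering graph is context-free, and $\K$ is
recognisable by Theorem~\ref{th:known}.

It remains to see that a bounded extension $\K'$, with constant $q$, is
narrow. Take a layer of $\K'$ with least size $n\ge q$. Its image under
$x\mapsto x\cap E$ is connected and has sizes at least $n-q$. So it lies in one
end of $\K$ at level $n-q$, hence above a configuration of size at least
$n-q-b$. This configuration belongs to $\K'$, so the layer has depth at most
$q+b$.
\end{proof}

\subsection{Twisting a Domain that is not Narrow}

The idea is to store one bit in each of infinitely many layers, split into
shares. All the shares are needed to recover the bit, and every future, with
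finitely many exceptions, misses one of them.

Let $\K$ be regular and not narrow, and let $d$ bound its degree. Each layer
lies in the future of its meet, and there are finitely many futures up to
isomorphism. So there is one configuration $m$ that is the meet of layers of
unbounded depth. For $\varepsilon\in\{0,1\}$ put
\[
\row(x)=\lfloor(|x|+\varepsilon)/2\rfloor .
\]
Every layer lies within one row for some $\varepsilon$. We can therefore fix
$\varepsilon$ so that the set $N$ of rows containing a layer with meet $m$ is
infinite.

Let $m_1,\ldots,m_k$ be the configurations covering $m$. The shares shown at
$x$ are indexed by
\[
S(x)=\{i\mid m\subseteq x\text{ and }m_i\not\subseteq x\}.
\]
Every edge of the covering graph that stays within a row is called a
\emph{strand}. We add strands with a single endpoint, so that exactly $d$
strands are incident to each configuration. For such a strand, the endpoint
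counts as both the lower and the upper one.

\smallskip
\noindent\textbf{Construction (the extension $\K_t$).}
Let $t\colon\N\to\{0,1\}$. In row $r$, the \emph{vectors} are the
$v\in\{0,1\}^k$ whose sum is $t(r)$ modulo $2$. For each vector $v$ of the row
we add the following events.
\begin{itemize}
\item A \emph{link} $(\ell,v)$ for each strand $\ell$. It is enabled by the
lower endpoint of $\ell$, and is in conflict with the events of $E$ outside
the upper endpoint.
\item A \emph{probe} $(x,v)$ for each $x$ in the row. It is enabled by $x$,
and is in conflict with $E\setminus x$. Its \emph{display} is the restriction
of $v$ to $S(x)$.
\item For each probe, $d+2+\chi$ \emph{tags}, each enabled by that probe. Here
$\chi\ge1$ is the number of its display in a fixed listing of the partial
functions from $\{1,\ldots,k\}$ to $\{0,1\}$.
\end{itemize}
Distinct links are in conflict, and so are distinct probes. A link $(\ell,v)$
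and a probe $(x,v')$ are in conflict unless $v=v'$ and $x$ is an endpoint of
$\ell$. The events of $E$ keep their enablings.

Thus a configuration of $\K_t$ is a set $x\cup Q$ with $x\in\K$. For some
vector $v$, the set $Q$ consists of at most one link $(\ell,v)$ incident to
$x$, and possibly of the probe $(x,v)$ with some of its tags. So $\K_t$ is a
bounded extension of $\K$ of bounded degree. Each new event has a least
enabling configuration, so $\K_t$ is prime if $\K$ is.

\begin{lemma}[futures do not see the twist]
\label{le:regular}
Each $\K_t$ is regular.
\end{lemma}

\begin{proof}
The futures of the configurations with $Q\neq\emptyset$ have bounded
cardinality, and finitely many configurations are contained in $m$. So it
suffices to consider the future of $y\in\K$ with $y\not\subseteq m$. It
consists of the sets $x\cup Q$ with $x\in\fut{y}$, where $\fut{y}$ is taken in
$\K$.

For $x\in\fut{y}$ and $u\in\K$, we have $u\subseteq x$ iff $y\cup u$ is a
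configuration contained in $x$. So on $\fut{y}$ the function $S$ is determined
by those of $y\cup m,\,y\cup m_1,\ldots,y\cup m_k$ that are configurations.
They lie at height at most $|m|+1$ above $y$. Hence the triples
$(\fut{y},\,S,\,|y|\bmod2)$ fall into finitely many isomorphism classes.

Moreover, some index $i$ belongs to no $S(x)$ with $x\in\fut{y}$. If $y\cup m$
is not a configuration, any index will do. Otherwise $y\cup m$ strictly
contains $m$, so it contains some $m_i$, and we take that index.

Let $\varphi\colon\fut{y}\to\fut{y'}$ be an isomorphism of triples. It maps
rows to rows. Send each strand with two endpoints in $\fut{y}$ to its image.
Every other strand incident to $x\in\fut{y}$ has $x$ as its only endpoint in
$\fut{y}$. There are equally many of these at $x$ and at $\varphi(x)$, and we
match them arbitrarily.

Send a vector at $x$ to the vector at $\varphi(x)$ obtained by adding
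$t(\row(x))+t(\row(\varphi(x)))$ to its $i$-th coordinate, modulo $2$. This
correction is constant along rows and does not alter any display. We obtain
bijections on links, probes and tags that preserve the description of the
configurations given above. So $y$ and $y'$ have isomorphic futures in $\K_t$.
\end{proof}

\begin{lemma}[the domain sees the twist]
\label{le:rigid}
If the domains $\K_t$ and $\K_s$ are isomorphic, then $t$ and $s$ agree on $N$.
\end{lemma}

\begin{proof}
Consider the \emph{irreducibles} of $\K_t$, that is, the configurations that
cover exactly one configuration. They are the irreducibles of $\K$, together
with the least configuration containing each new event. We identify the latter
with the event. The \emph{weight} of an irreducible is the largest size of a
set of irreducibles that cover it and have a common upper bound.

An irreducible of $\K$ has weight at most $d+2$, since such a set contains at
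most one link and one probe. Links and tags have weight $0$. The weight of a
probe is the number of its tags, which exceeds $d+2$. An isomorphism preserves
weights and sizes. Therefore it maps probes to probes in the same row with the
same display.

Call two irreducibles \emph{concurrent} if they are incomparable and have an
upper bound. Those concurrent with a probe $(x,v)$ are exactly the links
$(\ell,v)$ with $\ell$ incident to $x$. So two probes that are concurrent with
a common irreducible have the same vector. This applies to $(x,v)$ and
$(x',v)$ when $x$ and $x'$ are adjacent in a row.

Let $r\in N$, let $\Lambda$ be a layer in row $r$ with meet $m$, and let $v$
be a vector of that row in $\K_t$. Since $\Lambda$ is connected, the images of
the probes $(x,v)$ with $x\in\Lambda$ all have the same vector $v'$. Since the
meet of $\Lambda$ is $m$, each index $i$ belongs to $S(x)$ for some
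$x\in\Lambda$. Displays are preserved, so $v'=v$. Hence $s(r)=t(r)$.
\end{proof}

As $N$ is infinite, Lemmas~\ref{le:regular} and~\ref{le:rigid} prove
Theorem~\ref{th:dich}(2).

\subsection{The Geometric Form of the Dichotomy}

For prime domains the dichotomy depends only on the large-scale shape of the
covering graph. With fusions it does not.

\begin{corollary}[shapes of regular domains]
\label{co:shape}
\mbox{}
\begin{enumerate}
\item Let $\K$ be regular and prime. Its covering graph is quasi-isometric to
a tree iff every regular prime \es\ with a quasi-isometric covering graph is
the unfolding of a finite safe net.
\item Every infinite regular weak prime domain is quasi-isometric to continuum
many pairwise non-isomorphic ones.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorems~\ref{th:known} and~\ref{th:dich}, it suffices to show that a
regular prime domain is narrow iff it is quasi-isometric to a tree.

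If it is narrow, then by Lemma~\ref{le:ends} the frontiers partition it into
sets of bounded diameter. Contracting them gives the tree of ends ordered by
inclusion.

Conversely, in a graph quasi-isometric to a tree there is $\Delta$ such that
every path between two vertices passes within $\Delta$ of the midpoint of any
geodesic between them~\cite[Thm.~4.6]{Man}. In a prime domain, meets are
intersections and distances are sizes of symmetric differences. Let $u,u'$ be
members of a layer with $|u|=|u'|$. Then $u\cap u'$ is the midpoint of a
geodesic between them, and the layer stays at distance at least
$|u\setminus u'|-1$ from it. So $|u\setminus u'|\le\Delta+1$. Layers thus have
bounded diameter, hence bounded cardinality, hence bounded depth.

(2) Add two independent events $a$ and $b$, and let every other event also
require $a$ or $b$. The configurations are $\emptyset$ and the sets $x+a$,
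$x+b$ and $x+a+b$ with $x\in\K$. This domain is regular and quasi-isometric to
$\K$. For each $x$, these three sets form a layer with meet $\emptyset$. So
the domain is not narrow, and Theorem~\ref{th:dich}(2) applies.
\end{proof}

\section{Conclusions and Related Work}
\label{se:conc}

Up to hiding, finite grammars with fusions specify exactly the connected event
structures that are effective. Connectedness, introduced in~\cite{BCG} to
obtain a duality with domains, turns out to be the only structural constraint.
The restriction to binary conflict disappears. Regularity is a different
condition: outside narrow domains it does not robustly guarantee any finite
description.

Theorem~\ref{th:main} builds on the representation theorem of~\cite{BCG}, from
which we take the idea of recording a disjunction by merging nodes. The theory
of independence for left-linear rules is developed further in~\cite{BCCG}.
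Earlier universality results concern the transition systems of process
calculi~\cite{dS,BLT} or the functions computed by graph programs~\cite{HP}.
They do not track the identity of events across histories, which is the
purpose of our certificates.

In Theorem~\ref{th:undec}, the use of the undirected graph of a deterministic
machine goes back to Post~\cite{Post}. Walking in a grid of two independent
counters, by doing and undoing events, recalls the undecidability proof for
hereditary history-preserving bisimilarity~\cite{JNS}. There the walk belongs
to a game played on prime event structures. Here it determines what the events
are.

The positive half of Theorem~\ref{th:dich} rests on~\cite{BDR}. The negative
half uses a parity gadget in the manner of Cai, F\"urer and
Immerman~\cite{CFI}. A similar source of continuum many examples, for
vertex-transitive graphs, is found in the double covers of de la Salle and
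Tessera~\cite{dlST}. The counterexample of~\cite{CC} has a different origin,
an aperiodic tiling, and~\cite{CC2} characterises unfoldings of safe nets
through special cube complexes. Corollary~\ref{co:shape} does not conflict
with the positive results of~\cite{NT,CC}, since their hypotheses are not
preserved by our extensions.

Our results have two limits. Hiding, as used here, preserves events and
configurations exactly, but not the moments at which choices are made. Also,
we have not characterised the event structures of finite grammars without
hiding, nor those of finite-state grammars. By Theorem~\ref{th:undec}, any
such characterisation must include event structures with no computable copy.

\end{document}
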